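\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{definition}{\bf Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The total variation flow with gradient noise:\\
a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}. We give a short proof of the theorem of Munteanu
and R\"ockner that the Dirichlet total variation flow with gradient
multiplicative noise has a unique variational solution for every $L^2$ initial
datum. Under their hypotheses the noise preserves the total variation and each
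eigenspace of the Laplacian. The solution is therefore the deterministic flow
composed with a random isometry, and one inequality for the implicit Euler
scheme gives existence, uniqueness and the estimates. No regularized stochastic
equation is solved, and It\^o's formula is used only in finite dimensions.

\section{Introduction of the model}

The subject of this note is the equation
\begin{equation}\label{spde}
\left\{\begin{array}{l}
dX=\dv[\sgn(\nabla X)]\,dt+\frac12\sum_{i=1}^N B_i^2X\,dt
   +\sum_{i=1}^N B_iX\,d\beta_i\quad\text{in }(0,T)\times\cO,\\[1mm]
X=0\quad\text{on }(0,T)\times\partial\cO,\\[1mm]
X(0)=x\in L^2(\cO).
\end{array}\right.
\end{equation}
The set $\cO\subset\R^d$, $d\ge1$, is open, bounded and convex, with boundary
of class $C^3$. The graph $\sgn$ is the subdifferential of the Euclidean norm,
$B_i=b_i\cdot\nabla$ for given vector fields $b_i$, and
$(\beta_1,\dots,\beta_N)$ is an $(\mathcal F_t)$-Brownian motion on
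$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$. One may think of $X$ as
a density which diffuses while being carried by the turbulent velocity
$\sum_i b_i\dot\beta_i$. The second order term is then the Stratonovich
correction.

Because $\sgn$ is singular, solutions are defined by a stochastic variational
inequality. This notion was used for additive noise in \cite{BDR} and for the
noise $X\,dW$ in \cite{BR}. Munteanu and R\"ockner \cite{MR} proved that
\eqref{spde} is well posed in this sense (Theorem \ref{main} below). They
regularize $\sgn$, add viscosity, and solve both the resulting stochastic
equation and a rescaled random equation. To pass to the limit they prove an
$H^2$ estimate. They also rely on the result of \cite{BR} that, on a convex
domain, the Dirichlet resolvent does not increase the total variation. Ciotir
and T\"olle \cite{CT}, for Neumann conditions, and T\"olle \cite{T}, on the
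torus, likewise use regularization and higher order estimates. Weak solutions
defined through optimal control are studied in \cite{BBT}.

Our proof uses none of these tools. We show that
\begin{equation}\label{rep}
X(t)=U(t)Y(t),\qquad U(t):=e^{\beta_1(t)B_1}\cdots e^{\beta_N(t)B_N},
\end{equation}
where $Y$ is the total variation flow without noise. The theorem assumes that
the groups $e^{sB_i}$ commute with $\Delta$, and we use this twice. It makes
the total variation invariant under $U(t)$ (Lemma \ref{inv}). It also splits
the equation for the test processes into finite-dimensional linear equations
(Proposition \ref{test}). The remaining work is deterministic and rests on the
single inequality \eqref{key}. Three choices of the free element in that
inequality give convergence of the approximations, existence and uniqueness.
The last two subsections, which the main proof does not need, recover the
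positivity and extinction results of \cite{MR}.

Several of the ideas come from earlier work. Rescaling by $U(t)$ is the
Doss--Sussmann device, used for linear equations in \cite{DIT,BCF} and for
\eqref{spde} in \cite{MR}. It is classical that a diffeomorphism commuting with
$\Delta$ is an isometry, and the role of Killing fields in this problem was
pointed out in \cite{CT}. The closest precedent for \eqref{rep} is the
introduction of \cite{CT}, where a random change of variables in the
deterministic flow is considered and then set aside, because that flow is too
irregular for It\^o's formula. We avoid this obstacle by applying the formula
only to projections of test processes. Finally, \eqref{key} is the perturbed
evolution inequality behind the error analysis of Nochetto, Savar\'e and Verdi
\cite{NSV}. We include its proof, so the theory of gradient flows \cite{Br} is
not assumed.

\section{Preliminaries}

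We write $|\cdot|_p$ for the norm of $L^p=L^p(\cO)$. The bracket
$\ip{\cdot}{\cdot}$ is the scalar product of $L^2$, and also the pairing of
$H^{-1}$ with $H_0^1=H^1_0(\cO)$. Recall that the Dirichlet Laplacian has
countably many eigenspaces, that they are finite-dimensional subspaces of
$H^2\cap H_0^1$, and that their span is dense in $H_0^1$ and in $L^2$.

Let $\mathcal B$ be the class of fields $b\in C^2(\overline\cO;\R^d)$ which are
divergence free and tangent to $\partial\cO$. For $b\in\mathcal B$, define
$B:H_0^1\to L^2$ and $B^2:H_0^1\to H^{-1}$ by
\[
Bu=b\cdot\nabla u,\qquad \ip{B^2u}{v}=-\ip{Bu}{Bv}.
\]
The flow $\zeta_s$, $s\in\R$, of $b$ consists of $C^2$ diffeomorphisms of
$\overline\cO$, which preserve Lebesgue measure by Liouville's theorem. Set
$e^{sB}u=u\circ\zeta_s$. We use three standard properties.
\begin{itemize}
\item[(B1)] $\ip{Bu}{v}=-\ip{u}{Bv}$ for $u,v\in H_0^1$, by integration by
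parts.
\item[(B2)] $(e^{sB})_{s\in\R}$ is a strongly continuous unitary group on
$L^2$. By the chain rule it preserves $C_c^2(\cO)$ and $H^2\cap H_0^1$.
\item[(B3)] $e^{sB}u-u=\int_0^se^{rB}Bu\,dr$ for $u\in H_0^1$, by the chain
rule and density of $C_c^\infty(\cO)$.
\end{itemize}
The hypotheses of \cite{MR} on $b_1,\dots,b_N\in\mathcal B$ are that, for all
$s\in\R$ and all $i,j$,
\begin{itemize}
\item[$\mathbf{(H_\Delta)}$] $\Delta e^{sB_i}u=e^{sB_i}\Delta u$ for
$u\in H^2\cap H_0^1$;
\item[$\mathbf{(H_C)}$] $e^{sB_i}e^{sB_j}=e^{sB_j}e^{sB_i}$.
\end{itemize}
They hold, for instance, for commuting infinitesimal rotations of a ball.

The energy is the total variation together with a boundary term,
\[
\phi(u)=\|Du\|(\cO)+\int_{\partial\cO}|\gamma_0(u)|\,d\mathcal H^{d-1}
\quad\text{for }u\in D(\phi):=BV(\cO)\cap L^2,
\]
and $\phi=+\infty$ on the rest of $L^2$. Here $\gamma_0$ is the trace. Let
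$\bar u$ be the extension of $u$ by zero. On a bounded Lipschitz domain,
$u\in BV(\cO)$ if and only if $\bar u\in BV(\R^d)$, and the sum above is then
the total variation of $\bar u$ \cite[Section 5.4]{EG}. Thus, for all
$u\in L^2$,
\begin{equation}\label{dual}
\phi(u)=\|D\bar u\|(\R^d)
=\sup\Big\{\int_\cO u\dv\eta\,d\xi:\ \eta\in C_c^1(\R^d;\R^d),\ |\eta|\le1\Big\}.
\end{equation}
In particular $\phi$ is nonnegative, convex and lower semicontinuous on $L^2$,
and $\phi(u)=|\nabla u|_1$ for $u\in H_0^1$.

We call $(Z,G)$ \emph{admissible} if $Z$ is adapted, $G$ is progressively
measurable, and almost surely $Z\in C([0,T];L^2)\cap L^2(0,T;H_0^1)$ and
$G\in L^2(0,T;L^2)$. A \emph{test pair} is an admissible pair which satisfies,
almost surely in $H^{-1}$,
\begin{equation}\label{lin}
Z(t)-Z(0)+\int_0^tG\,ds=\frac12\sum_{i=1}^N\int_0^tB_i^2Z\,ds
+\sum_{i=1}^N\int_0^tB_iZ\,d\beta_i,\qquad t\in[0,T].
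\end{equation}

\begin{definition}[{\cite[Definition 2.1]{MR}}]\label{def}
A variational solution of \eqref{spde} is a process $X$ such that
\begin{itemize}
\item[(i)] $X$ is adapted, $X\in C([0,T];L^2)$ almost surely, and $X(0)=x$;
\item[(ii)] $\int_0^T\phi(X)\,ds<\infty$ almost surely;
\item[(iii)] for every test pair $(Z,G)$, almost surely, for $t\in[0,T]$,
\begin{equation}\label{svi}
\tfrac12|X(t)-Z(t)|_2^2+\int_0^t\phi(X)\,ds
\le\tfrac12|x-Z(0)|_2^2+\int_0^t\big[\phi(Z)+\ip{G}{X-Z}\big]\,ds.
\end{equation}
\end{itemize}
\end{definition}

Both sides of \eqref{svi} are continuous in $t$, so it makes no difference
whether the null set is allowed to depend on $t$. The following is
\cite[Theorem 2.1]{MR}, with the last sentence added.

\begin{theorem}\label{main}
Let $\cO$ be as above, let $T>0$, and let $b_1,\dots,b_N\in\mathcal B$ satisfy
$\mathbf{(H_\Delta)}$ and $\mathbf{(H_C)}$. For every $x\in L^2$, equation
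\eqref{spde} has exactly one variational solution $X$, up to
indistinguishability. If $X^*$ is the solution starting from $x^*\in L^2$, then
almost surely, for all $p\ge2$,
\begin{equation}\label{est}
\sup_{t\in[0,T]}|X(t)|_2^p\le|x|_2^p,\qquad
\sup_{t\in[0,T]}|X(t)-X^*(t)|_2^2\le|x-x^*|_2^2 .
\end{equation}
Moreover \eqref{rep} holds, where $Y$ is the non-random solution obtained for
$b_1=\dots=b_N=0$.
\end{theorem}

\section{The equivalent deterministic equation}

We first show that the substitution $Y=U^{-1}X$ leaves the energy unchanged and
removes the noise from \eqref{lin}. By (B2), $U(t)$ is unitary, and
$U(t)^{\pm1}u$ is a continuous function of
$(\beta_1(t),\dots,\beta_N(t),u)\in\R^N\times L^2$. Multiplication by $U^{\pm1}$
therefore preserves adaptedness, progressive measurability and continuity of
paths in $L^2$. We begin with the usual smoothing on a convex set.

\begin{lemma}\label{smooth}
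There are linear maps $K_n:L^2\to C_c^\infty(\cO)$ such that $K_nu\to u$ in
$L^2$ and $\phi(K_nu)\le\phi(u)$ for every $u\in L^2$.
\end{lemma}

\begin{proof}
Place the origin in $\cO$ and let $\theta_n=n/(n+1)$. By convexity,
$\theta_n\overline\cO$ is a compact subset of $\cO$. Let $\rho_n\ge0$ be a
mollifier of radius less than $1/n$ and less than
$\operatorname{dist}(\theta_n\overline\cO,\partial\cO)$, and put
$K_nu=\rho_n*[\bar u(\cdot/\theta_n)]$. Then $K_nu\in C_c^\infty(\cO)$ and
$K_nu\to u$ in $L^2$. The dilation multiplies the total variation
\eqref{dual} by $\theta_n^{d-1}\le1$, and the convolution does not increase it.
\end{proof}

\begin{lemma}\label{inv}
Let $V$ be $U(t)$ or $U(t)^{-1}$, for fixed $t$ and $\omega$. Then
$|\nabla Vu|=V|\nabla u|$ for $u\in C_c^2(\cO)$, and $\phi(Vu)=\phi(u)$ for
$u\in L^2$.
\end{lemma}

\begin{proof}
Being a composition operator, $V$ respects products, and by
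$\mathbf{(H_\Delta)}$ it commutes with $\Delta$ on $C_c^2(\cO)$. So, for
$u\in C_c^2(\cO)$,
\[
2|\nabla Vu|^2=\Delta\big((Vu)^2\big)-2\,Vu\,\Delta Vu
=V\big(\Delta(u^2)-2u\Delta u\big)=2\,(V|\nabla u|)^2 .
\]
As $V$ preserves integrals, $\phi(Vu)=\phi(u)$ for these $u$. For $u\in L^2$ it
follows that
\[
\phi(Vu)\le\liminf_n\phi(VK_nu)=\liminf_n\phi(K_nu)\le\phi(u).
\]
The same inequality for $V^{-1}$ gives equality.
\end{proof}

\begin{proposition}\label{test}
An admissible pair $(Z,G)$ is a test pair if and only if, almost surely,
\begin{equation}\label{ode}
U(t)^{-1}Z(t)=Z(0)-\int_0^tU(s)^{-1}G(s)\,ds,\qquad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
Let $E$ be an eigenspace of the Dirichlet Laplacian and $P$ the orthogonal
projection of $L^2$ onto $E$. By (B2) and $\mathbf{(H_\Delta)}$ we have
$e^{sB_i}E=E$, so $P$ commutes with $U(t)$. By (B3), the restriction of
$e^{sB_i}$ to the finite-dimensional space $E$ is $\exp(sM_i)$, where
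$M_i=B_i|_E$ maps $E$ into $E$. The $M_i$ are skew-symmetric by (B1), and they
commute, as one sees from the coefficients of $s^2$ in $\mathbf{(H_C)}$. For
$u\in H_0^1$ and $e\in E$, property (B1) gives
\[
\ip{B_iu}{e}=-\ip{u}{M_ie}=\ip{M_iPu}{e},\qquad
\ip{B_i^2u}{e}=-\ip{B_iu}{M_ie}=\ip{M_i^2Pu}{e}.
\]
Hence \eqref{lin}, tested against $E$, is the finite-dimensional equation
\begin{equation}\label{fd}
d(PZ)=\Big(\tfrac12\sum_iM_i^2PZ-PG\Big)dt+\sum_iM_iPZ\,d\beta_i .
\end{equation}
By It\^o's formula, the matrix $R=U|_E=\exp(\sum_i\beta_iM_i)$ satisfies
\[
dR^{\pm1}=\tfrac12\sum_iM_i^2R^{\pm1}\,dt\pm\sum_iM_iR^{\pm1}\,d\beta_i .
\]
The product rule for $R^{-1}\cdot PZ$ shows that \eqref{fd} implies
$d(R^{-1}PZ)=-R^{-1}PG\,dt$, and the product rule for $R\cdot(R^{-1}PZ)$ gives
the converse. The latter equation is \eqref{ode} tested against $E$. This
proves the claim, since the countably many eigenspaces span a dense subspace of
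$H_0^1$ and of $L^2$.
\end{proof}

\subsection{Proof of the existence and uniqueness theorem}

The approximate solutions are deterministic and do not depend on the $b_i$.

\begin{lemma}\label{euler}
Let $x\in L^2$. There are continuous piecewise affine curves
$y_n:[0,T]\to D(\phi)$, with $\phi(y_n)$ bounded for each $n$, and step
functions $r_n\ge0$, such that $y_n(0)\to x$ in $L^2$,
$\delta_n:=\int_0^Tr_n\,dt\to0$, and, for all but finitely many $t$,
\begin{equation}\label{key}
\phi(y_n(t))+\ip{y_n'(t)}{y_n(t)-v}\le\phi(v)+r_n(t)
\qquad\text{for all }v\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0=K_nx$, and choose an integer $m\ge n$ such that $h=T/m$ satisfies
$h\phi(u_0)\le1/n$. For $k=1,\dots,m$, let $u_k$ minimize the functional
$\phi(u)+\frac1{2h}|u-u_{k-1}|_2^2$, which is proper, convex, lower
semicontinuous and coercive on $L^2$. Comparison with $u_{k-1}$ gives
$\phi(u_k)\le\phi(u_{k-1})$. Comparing with $u_k+\sigma(v-u_k)$, using
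convexity and letting $\sigma\downarrow0$, we get
\begin{equation}\label{step}
\phi(u_k)+\tfrac1h\ip{u_k-u_{k-1}}{u_k-v}\le\phi(v),\qquad v\in L^2 .
\end{equation}
Let $y_n$ be the piecewise affine curve with nodes $y_n(kh)=u_k$. For
$(k-1)h<t<kh$ we have $y_n'(t)=(u_k-u_{k-1})/h$ and
\[
\phi(y_n(t))\le\phi(u_{k-1}),\qquad
\ip{y_n'(t)}{y_n(t)-u_k}=-(kh-t)\,|y_n'(t)|_2^2\le0 .
\]
Adding these two inequalities to \eqref{step} gives \eqref{key} with
$r_n(t)=\phi(u_{k-1})-\phi(u_k)$. The integral of $r_n$ telescopes, so
$\delta_n\le h\phi(u_0)\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{\textit{Existence}}. Take $v=y_l(t)$ in \eqref{key}, and add the same
inequality with $n$ and $l$ exchanged. The energies cancel, leaving
\[
\tfrac12\tfrac{d}{dt}|y_n-y_l|_2^2\le r_n+r_l .
\]
So $(y_n)$ is a Cauchy sequence in $C([0,T];L^2)$. Let $Y$ be its limit and put
$X=UY$. This process satisfies (i).

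Let $(Z,G)$ be a test pair. By Proposition \ref{test}, almost every path of
$z=U^{-1}Z$ is absolutely continuous, with $z'=-U^{-1}G$. Taking $v=z(t)$ in
\eqref{key}, we obtain for almost every $t$
\[
\tfrac12\tfrac{d}{dt}|y_n-z|_2^2+\phi(y_n)
\le\phi(z)+\ip{U^{-1}G}{y_n-z}+r_n .
\]
Integrate and let $n\to\infty$. Lower semicontinuity and Fatou's lemma give
\[
\tfrac12|Y(t)-z(t)|_2^2+\int_0^t\phi(Y)\,ds
\le\tfrac12|x-Z(0)|_2^2+\int_0^t\big[\phi(z)+\ip{U^{-1}G}{Y-z}\big]\,ds .
\]
This is \eqref{svi}, because $U$ is unitary and preserves $\phi$. The test pair
$Z=G=0$ now gives (ii) and the first estimate in \eqref{est}.

\medskip
\textbf{\textit{Uniqueness}}. Let $X^*$ be any variational solution, with
initial value $x^*\in L^2$, and put $Y^*=U^{-1}X^*$. For fixed $j$ and $n$, the
curve $z=K_jy_n$ is piecewise affine with nodes in $C_c^\infty(\cO)$. By Lemma
\ref{inv}, $|\nabla Uz|_2=|\nabla z|_2$ is bounded on $[0,T]$. Hence
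$(Uz,-Uz')$ is admissible, and it is a test pair by Proposition \ref{test}.
Since $U$ is unitary and preserves $\phi$, inequality \eqref{svi} for $X^*$
reads
\[
\tfrac12|Y^*(t)-z(t)|_2^2+\int_0^t\phi(Y^*)\,ds
\le\tfrac12|x^*-z(0)|_2^2+\int_0^t\big[\phi(z)+\ip{z'}{z-Y^*}\big]\,ds .
\]
Outside one null set this holds for all $j$, $n$ and $t$. We have
$\phi(z)\le\phi(y_n)$. Since there are finitely many nodes, $z\to y_n$ and
$z'\to y_n'$ in $L^\infty(0,T;L^2)$ as $j\to\infty$. The inequality therefore
holds with $y_n$ in place of $z$. By \eqref{key} with $v=Y^*(s)$, its last
integral is then at most $\int_0^t\phi(Y^*)\,ds+\delta_n$. We cancel
$\int_0^t\phi(Y^*)\,ds$, which is finite by (ii), and find
\[
|Y^*(t)-y_n(t)|_2^2\le|x^*-y_n(0)|_2^2+2\delta_n .
\]
Letting $n\to\infty$ and applying $U(t)$, we conclude that almost surely
\[
|X^*(t)-X(t)|_2\le|x^*-x|_2,\qquad t\in[0,T].
\]
For $x^*=x$ this is uniqueness, and in general it is the second estimate in
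\eqref{est}. Finally, $Y$ does not depend on the $b_i$, and $X=Y$ when they all
vanish.
\end{proof}

\subsection{Positivity of the solution}

The same scheme gives \cite[Theorem 3.1]{MR}.

\begin{theorem}\label{pos}
Let $I$ be a closed interval containing $0$, for example $[0,\infty)$. If $x$
takes its values in $I$, then so does $X(t)$ for all $t\in[0,T]$, almost
surely.
\end{theorem}

\begin{proof}
Let $g:\R\to\R$ be nondecreasing and $1$-Lipschitz, with $g(0)=0$. The
inequality $\phi(g(u))+\phi(u-g(u))\le\phi(u)$ is an equality on
$C_c^\infty(\cO)$, by the chain rule. It extends to $L^2$ by Lemma \ref{smooth}
and lower semicontinuity. So $v=u_k-g(u_k)$ in \eqref{step} gives
\begin{equation}\label{g}
h\,\phi(g(u_k))+\ip{u_k-u_{k-1}}{g(u_k)}\le0 .
\end{equation}
By homogeneity, \eqref{g} holds whatever the Lipschitz constant of $g$.

Take $g(r)=r-\pi(r)$, where $\pi(r)$ is the point of $I$ nearest to $r$. If
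$u_{k-1}$ has values in $I$, then $(u_k-u_{k-1})g(u_k)\ge g(u_k)^2$, so
$g(u_k)=0$ and $u_k$ has values in $I$. Now $u_0=K_nx$ has values in $I$ by
construction. Hence so do $y_n$, $Y$ and $X=UY$.
\end{proof}

\subsection{Extinction in finite time}

Almost sure extinction is proved in \cite[Theorems 3.2 and 3.3]{MR} for
$d\le2$, and for $d=3$ with $0\le x\in L^3$. By \eqref{rep} the extinction time
is not random, and the energy argument known for the deterministic flow (see
\cite{ACDM,GK} for extinction in that case) applies in every dimension. Put
$q=\max\{d,2\}$. By the Sobolev inequality, Lemma \ref{smooth} and Fatou's
lemma, there is $\kappa>0$ such that $\kappa|u|_{q/(q-1)}\le\phi(u)$ for all
$u\in L^2$.

\begin{theorem}
If $x\in L^q$, then almost surely $|X(t)|_q\le(|x|_q-\kappa t)^+$ for all
$t\in[0,T]$. In particular $X(t)=0$ whenever $t\ge|x|_q/\kappa$.
\end{theorem}

\begin{proof}
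The preceding proof shows that $|u_k|\le|u_0|_\infty$. We may therefore use
\eqref{g} with a function $g$ equal to $|r|^{q-2}r$ for $|r|\le|u_0|_\infty$.
With H\"older's inequality this gives
\[
\kappa h|u_k|_q^{q-1}+|u_k|_q^q\le|u_{k-1}|_q\,|u_k|_q^{q-1},
\]
that is, $|u_k|_q\le(|u_{k-1}|_q-\kappa h)^+$. Since $|K_nx|_q\le|x|_q$, we get
$|y_n(t)|_q\le(|x|_q-\kappa(t-h))^+$, where $h\le T/n$. Let $n\to\infty$, and
use Fatou's lemma and $|X(t)|_q=|Y(t)|_q$.
\end{proof}

\end{document}
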